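\documentclass[a4paper,11pt]{iopart}
\usepackage{amsfonts}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pl}{\parallel}
\begin{document}
\title{Singularities of the entropy production at a nonequilibrium wetting transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary entropy production of a restricted solid-on-solid interface above a hard wall. On a ring of four sites, its derivative with respect to the growth rate $q$ is known to jump at the wetting transition. We prove that the singularity occurs for every size $L\ge4$, apart from finitely many critical points, and that for $L=4$ the jump vanishes at a point out of equilibrium. Our main result concerns the infinite system, which behaves differently. To leading order in the distance from equilibrium, the entropy production rises to its critical value with a cusp $(1-q)^{2/3}$, so that its slope is unbounded. We obtain a formula for the amplitude of the cusp and prove that it is positive.
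\end{abstract}

%==========================================================================
\section{Introduction}
%==========================================================================

A Markov process that violates detailed balance dissipates even in its stationary state. The rate of dissipation, or entropy production~\cite{schnakenberg,seifert}, is defined without reference to an order parameter, and it is natural to ask which singularities it develops at a phase transition. Maxima near criticality and divergent derivatives have been reported in several models~\cite{gaspard,crochik,andrae,tome}, and critical exponents were recently derived for chemical networks~\cite{tamano}. For spatially extended systems with local interactions, much of the evidence is numerical.

Nonequilibrium wetting~\cite{review} is a convenient test case, because the transition exists already in finite systems~\cite{finite}. For the restricted solid-on-solid (RSOS) model of Ref.~\cite{hlmp97}, the entropy production of the free interface was studied in Ref.~\cite{bchm}. Barato and Hinrichsen~\cite{bh} added the wall and solved the ring with $L=4$ sites. They found a jump of the first derivative at the transition and regarded this behavior as representative of the infinite system. They also conjectured that the size of the jump measures the distance from equilibrium. To our knowledge, the singularity has not been determined for any larger system.

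In this paper we first treat arbitrary finite $L\ge 4$. We derive a formula for the jump and prove that its coefficient vanishes at only finitely many critical points. Such exceptions do occur out of equilibrium, which disproves the conjecture.

We then turn to $L\to\infty$. If $p$ is the rate that breaks detailed balance, our main result for the entropy production per site is
\[
\frac{s}{(\ln p)^2}\;\simeq\;G_c-A\,(1-q)^{2/3},\qquad A>0,
\]
where $L\to\infty$ and $p\to1$ are taken before $q\uparrow1$. In this regime the finite jump is replaced by a divergent slope. The infinite system at fixed $p\neq1$ is not settled here.

The equilibrium slope dynamics is the generalized exclusion process with two particles per site. It is of non-gradient type~\cite{klo}, and no closed form is known for its transport coefficient. Variational approximations~\cite{akm}, a dual variational principle~\cite{shapira} and, for related exclusion processes, algebraic convergence rates~\cite{fgw} are available. We need a sufficiently fast rate and the sign of a second derivative, and we prove both.

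Sections 2 and 3 introduce the model and two variational bounds on the entropy production. Finite systems are treated in Sec.~4 and the infinite system in Sec.~5. We conclude in Sec.~6. The estimates for the free interface are proved in two appendices.

%==========================================================================
\section{The model and its phase diagram}
%==========================================================================

The heights $h_i\in\mathbb Z$ live on a ring of $L$ sites, with slopes $\sigma_i=h_{i+1}-h_i\in\{-1,0,1\}$. A deposition changes two neighboring slopes by one of the moves
\begin{equation}
00\to+-,\qquad -0\to0-,\qquad 0+\to+0,\qquad -+\to00 ,
\label{moves}
\end{equation}
each with rate $q$. The reverse moves are evaporations. They have rate $1$, except for the plateau move $00\to-+$, which has rate $p>0$. The wall forbids negative heights.

Let $v(q,p)$ be the stationary velocity without the wall. It is a rational function. The interface is bound for $v<0$ and moves away for $v>0$, and we call the zeros of $v$ critical points.

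For $p=1$ and $q<1$ the stationary measure is $\pi_q\propto q^{\sum_ih_i}$~\cite{hlmp97,hlmp03}. Its transfer operator is of trace class and has a simple leading eigenvalue. As $L\to\infty$, the measure therefore converges locally, and locally uniformly in $q$, to
\begin{equation}
\mu(h_0,\dots,h_n)=(3\Lambda)^{-n}\,\psi(h_0)\psi(h_n)\,q^{h_1+\dots+h_{n-1}} .
\label{mu}
\end{equation}
Here $\psi>0$ on $h\ge0$, $\psi=0$ on $h<0$, $\sum_h q^{-h}\psi(h)^2=1$, and
\begin{equation}
\psi(h-1)+\psi(h)+\psi(h+1)=3\Lambda q^{-h}\psi(h),\qquad h\ge0 .
\label{eig}
\end{equation}

Suppose that two ordered configurations touch at a site. A deposition allowed there in the lower one is allowed in the upper one, and an evaporation allowed in the upper one is allowed in the lower one. Hence the dynamics is order preserving for $p\le1$. For any $p$, it can be coupled between the two equilibrium models in which all evaporation rates equal $\max(1,p)$ or $\min(1,p)$. If $q<\min(1,p)$, the stationary measure $\pi$ thus exists and lies stochastically between $\pi_{q/\max(1,p)}$ and $\pi_{q/\min(1,p)}$. In particular, for fixed $q<1$,
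\begin{equation}
\pi\to\mu\quad\mbox{locally as $L\to\infty$ and $p\to1$, in any manner.}
\label{local}
\end{equation}

%==========================================================================
\section{Entropy production}
%==========================================================================

\subsection{Definition}

Let $j^+$ be the stationary probability flux along a deposition and $j^-$ that along its reverse, and let $w^\pm$ be the two rates. Summing over all depositions, the entropy production per site is~\cite{schnakenberg}
\begin{equation}
s=\frac1L\sum(j^+-j^-)\ln\frac{w^+}{w^-}=\frac1L\sum(j^+-j^-)\ln\frac{j^+}{j^-}.
\label{defs}
\end{equation}

A \emph{form} $\alpha$ assigns a number $\alpha_i(h)$ to the deposition at the slope bond $(i,i+1)$, and the opposite number to the reverse move. We set $\alpha_i=0$ if the deposition is not allowed. The mean current of $\alpha$ is $\J[\alpha]=L^{-1}\sum(j^+-j^-)\alpha$. The increments of a function $F$ define the form $\nabla F$.

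We use three special forms. The form $\one=\nabla\sum_ih_i$ equals $1$ on every deposition, $\one_p$ is the indicator of the move $-+\to00$, and $\theta$ takes the values $2,1,1,2$ on the moves (\ref{moves}). Then
\[
\ln\frac{w^+}{w^-}=\one\ln q-\one_p\ln p,\qquad
\one_p=\frac{\theta-\one}2-\frac14\nabla\sum_i\sigma_i^2 .
\]
In the bound phase the currents of $\one$ and of gradients vanish. With $\epsilon=\ln p$ we obtain
\begin{equation}
s=-\frac\epsilon2\,\J[\alpha]\qquad\mbox{for}\quad\alpha=\theta+c\one+\nabla F,
\label{stheta}
\end{equation}
where $c$ is any constant and $F$ is any sum of translates of a local function of the slopes.

\subsection{Entropy production near equilibrium}

For fixed $q<1$, let $G^+(q)$ and $G^-(q)$ be the upper and lower limits of $s/\epsilon^2$ as $L\to\infty$ and $p\to1$. For translation invariant forms we write $\ip{\alpha,\alpha'}_\mu=\E_\mu\alpha_0\alpha_0'$, and likewise for other measures.

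A \emph{$\mu$-circulation} is a bounded form that acts inside a finite window, depends only on the heights in that window, and becomes a divergence-free flow when multiplied by (\ref{mu}). By the Markov property of $\mu$, it remains divergence-free in any larger window.

The following bounds are a version of the minimum entropy production principle~\cite{maes} and its dual.

\begin{lemma}\label{lvar}
Let $\alpha$ be as in (\ref{stheta}), and let $J$ be the sum of all translates of finitely many $\mu$-circulations. Then
\[
\frac q4\Big(\|\alpha\|_\mu^2-\|\alpha-J\|_\mu^2\Big)\le G^-(q)\le G^+(q)\le\frac q4\|\alpha\|_\mu^2 .
\]
\end{lemma}

\noindent\emph{Proof.} The logarithmic mean $\bar\jmath=(j^+-j^-)/\ln(j^+/j^-)$ is at most the arithmetic mean. The Cauchy--Schwarz inequality therefore gives
\[
\J[\alpha]^2\le s\,\frac1L\sum\frac{j^++j^-}2\,\alpha^2 .
\]
By (\ref{local}) the factor multiplying $s$ tends to $q\|\alpha\|_\mu^2$. Together with (\ref{stheta}) this proves the upper bound.

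Now take a box with $\ell$ interior sites and sum the fluxes over the heights outside it. By the log-sum inequality, these marginal fluxes satisfy
\[
\ell s\ge\sum(j^+-j^-)\ln\frac{j^+}{j^-}\ge2\sum I\ln\frac{j^+}{j^-}-\sum\frac{I^2}{\bar\jmath}
\]
for every finitely supported flow $I$. Choose $I=-\frac\epsilon2q\mu J$, keeping only the translates inside the box and putting a cutoff on its left boundary height. This flow is divergence-free, so $\ln(j^+/j^-)$ may be replaced by $-\epsilon\alpha/2$, up to boundary terms that are $O(1)$ as $\ell\to\infty$ after division by $\epsilon^2$. By (\ref{local}), $\bar\jmath\to q\mu$. Removing the cutoff and letting $\ell\to\infty$ gives $G^-\ge\frac q4(2\ip{J,\alpha}_\mu-\|J\|_\mu^2)$. \hfill$\Box$

%==========================================================================
\section{Exact results for finite system size}
%==========================================================================

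\begin{theorem}\label{tfinite}
Let $L\ge4$. There is a continuous function $\mathcal R$ on $\{v\le0\}$ such that, in the bound phase,
\begin{equation}
s^{\rm(free)}-s^{\rm(bound)}=v\,\mathcal R .
\label{jump}
\end{equation}
It vanishes at only finitely many critical points. Wherever $v=0$ and $\partial_qv>0$, the derivative $\partial_qs$ jumps by $\mathcal R\,\partial_qv$. For each $p\le1$ there is exactly one critical point, and $\partial_qv>0$ there.
\end{theorem}

\noindent\emph{Proof.} Let $\alpha$ depend only on the slopes. Solving the Poisson equation of the free slope process gives a form $\hat\alpha=\alpha+\nabla g(\sigma)$ whose mean rate of increase is $L\J^{\rm(free)}[\alpha]$ in every configuration. The wall only removes plateau evaporations at height zero.

Let $\pi_0$ be $\pi$ conditioned on $\min h=0$. Let $m[\alpha]$ be the $\pi_0$-average of the sum of $\hat\alpha$ over the reverses of the removed moves. Stationarity gives
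\[
\J^{\rm(free)}[\alpha]-\J^{\rm(bound)}[\alpha]=-\frac pL\,\pi(\min h=0)\,m[\alpha].
\]
For $\alpha=\one$ the left-hand side is $v$. This proves (\ref{jump}) with
\[
\mathcal R=\ln q-y\ln p,\qquad y=m[\one_p]/m[\one].
\]

With $\min h$ as its level, the interface is a quasi-birth-and-death process~\cite{lr}. The probabilities of first passage to the next lower level form the minimal nonnegative solution of a quadratic matrix equation, and this solution is stochastic for $v\le0$. It is thus semialgebraic in $(q,p)$. It is also continuous on $\{v\le0\}$, because its entries are lower semicontinuous and its row sums are constant. The same two properties hold for $\pi_0$, which is the stationary law of the process watched on level zero.

We check that $m[\one]>0$ also at $v=0$. The function $\sum_ih_i+g$ is bounded below and is a martingale away from level zero. Its mean loss until the return to level zero is therefore nonnegative and harmonic. This loss is positive at high levels, and hence at all positive levels. Stationarity of the watched process equates $p\,m[\one]$ with the mean rate of such losses, which is positive. Thus $y$ is continuous and semialgebraic on $\{v\le0\}$, and the formula for the jump follows.

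Differentiating the Poisson equation shows that $\partial_qv$ is a sum of the values of $\hat\one$ with positive weights. For $p\le1$ these values are nonnegative, because the dynamics preserves order. They add up to $L$ along the deposition of a full layer, so $\partial_qv>0$. The comparison of Sec.~2 shows that $v$ changes sign.

Next we need the behavior for $q,p\to0$. Every nonflat interface allows an evaporation of rate $1$, and these moves flatten it without lowering its minimum. The dynamics therefore consists of short excursions between flat states. To leading order, a layer is lost after one plateau evaporation, and it is gained by $L$ consecutive depositions. Hence
\begin{equation}
v=n_Lq^L(1+o(1))-Lp\,(1+o(1)).
\label{smallp}
\end{equation}
Here $n_L$ is a sum over all orders of filling the layer. Each order is weighted by the product of the inverse numbers of rate-one evaporations available in its $L-1$ intermediate states. The $L2^{L-2}$ orders with a single island have weight $2^{2-L}$ each. Other orders exist for $L\ge4$, so $n_L>L$.

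Finally, a subset of the plane defined by polynomials and logarithms has finitely many connected components, and it contains an arc if it is infinite~\cite{wilkie}. Suppose that $v=\mathcal R=0$ on an arc. Since $v(\cdot,p)\not\equiv0$, on a subarc $q$ and $y$ are algebraic functions of $p$. Differentiating $\ln q=y\ln p$ shows that $y'\ln p$ is algebraic, so $y$ is constant. By analyticity, $v(p^y,p)=0$ for all $p>0$. For $y>0$ this contradicts (\ref{smallp}), since $n_L\ne L$. For $y\le0$ it contradicts (\ref{smallp}) combined with monotonicity in $q$. \hfill$\Box$

\medskip
For $L=4$, the closed forms of $v$, $s^{\rm(free)}$ and $s^{\rm(bound)}$ in Ref.~\cite{bh} give
\[
\fl\mathcal R=\ln q-\frac{(1+p)\ln p}{2(2+p)}+s^{\rm(bound)}\left[\frac{(1+q)^2}{2+p}+\frac12+\frac{4q(q+p)-1-q}{4q(1+p+2q)}\right],
\]
where
\[
\fl s^{\rm(bound)}=\frac{2(p-1)q^3\ln p}{(1+q)\,[(2+p)(1+4q+6q^2)+12q^3(1+q)]}.
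\]
On the critical line $3q^4=p(2+p)$, the first two terms of $\mathcal R$ add up to $\frac14[\ln\frac{2+p}3-\frac{p\ln p}{2+p}]$. It follows that $\mathcal R\to-\frac14\ln\frac32$ as $p\to0$, whereas $\mathcal R=\frac5{456}\epsilon^2+O(\epsilon^3)$ near $p=1$.

The jump therefore vanishes at some $p_*\in(0,1)$, although the entropy production is positive there. Its size cannot serve as a measure of the distance from equilibrium.

%==========================================================================
\section{Exact results for infinite system size}
%==========================================================================

\begin{theorem}\label{tmain}
As $q\uparrow1$,
\begin{equation}
G^\pm(q)=G_c-A\,(1-q)^{2/3}+o\big((1-q)^{2/3}\big),\qquad A=\frac{|a_1|\,Q}{8\cdot3^{1/3}}>0 .
\label{main}
\end{equation}
Here $a_1$ is the first zero of the Airy function, $\frac1{63}\le G_c\le\frac4{225}$, and $Q$ is the constant of the free interface defined in (\ref{Q}).
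\end{theorem}

In particular, for every $C$ there is an interval of $q<1$ on which the mean slope of $s$ exceeds $C(\ln p)^2$, for all large $L$ and all $p\neq1$ close enough to $1$.

We prove the theorem by applying Lemma~\ref{lvar} to the optimal form of the free interface. Throughout, $\kappa=-\ln q$, the letters $c$ and $C$ in estimates denote positive constants, and $r$ and $R$ are powers of two.

\subsection{The free interface}

Let $\nu_t$ be the product measure on slopes with weights proportional to $e^{t\sigma}$. Norms and averages without a subscript refer to $\nu=\nu_0$.

Let $\eta_r$ be the form $\one+\nabla F$ of least norm, where $F$ is a sum of translates of a function of $r+2$ consecutive slopes. These are nested orthogonal projections, so they converge to a form $\eta$. We define
\[
\beta=\ip{\theta,\one}/\|\eta\|^2,\qquad\omega_r=\theta-\beta\eta_r,\qquad\omega=\theta-\beta\eta,\qquad G_c=\|\omega\|^2/4 .
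\]
The sum of $\theta$ over the moves available at a bond is $\sigma_{i+1}-\sigma_i$. Hence $\theta$ is orthogonal to all such $\nabla F$ under every $\nu_t$. It follows that $\omega$ is orthogonal to these gradients and to $\one$. In Appendix A we prove that
\begin{equation}
\|\omega_r\|^2-\|\omega\|^2=\|\omega_r-\omega\|^2\le Cr^{-3}.
\label{rate}
\end{equation}

For a window of $n$ slopes, let $S$ be their sum and $M$ the largest absolute partial sum. Let $\Gamma_r$ be the square of $\omega_r$ at bond $0$. It depends on $n=O(r)$ slopes, and we set
\begin{equation}
Q=\lim_{r\to\infty}\E\Big[\Gamma_r\Big(S^2-\frac{2n}3\Big)\Big]=\lim_{r\to\infty}\frac{d^2}{dt^2}\|\omega_r\|_{\nu_t}^2\Big|_{t=0}.
\label{Q}
\end{equation}
This limit exists because
\begin{equation}
\E\big[\,|\Gamma_{2r}-\Gamma_r|\,(n+M^2)\big]\le Cr^{-1/4}.
\label{dom}
\end{equation}
To prove (\ref{dom}), apply (\ref{rate}) and the Cauchy--Schwarz inequality to $(\omega_{2r}-\omega_r)(\omega_{2r}+\omega_r)$. Then write the second factor as $2\omega_m$ plus a remainder, with $m\asymp\sqrt r$. The remainder has norm $O(r^{-3/4})$, and $M^2=O(r^2)$. For the term $\omega_m$ we use $M\le Cm+M'$, where $M'$ is independent of $\omega_m$ and $\E M'^4=O(r^2)$. Thus $(n+M^2)(\omega_{2r}+\omega_r)$ has norm $O(r^{5/4})$, as required.

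Suppose now that, as $\delta\to0$, consistent densities $\rho_n$ with respect to $\nu$ satisfy
\begin{equation}
\fl\rho_n=1+\frac\delta2\Big(S^2-\frac{2n}3\Big)+o(\delta)\ \mbox{ for fixed }n,\qquad|\rho_n-1|\le C|\delta|(n+M^2)\ \mbox{ for }n=O(R),
\label{dens}
\end{equation}
where $R\to\infty$. Telescoping $\Gamma_R$ and using dominated convergence with (\ref{dom}), we obtain
\begin{equation}
\E[\rho_n\Gamma_R]=\|\omega\|^2+\frac\delta2\,Q+o(\delta)+O(R^{-3}).
\label{shift}
\end{equation}
Thus a long-wavelength perturbation acts through a second derivative in the tilt, as in the finite-size corrections of Krug and Meakin~\cite{km}.

Appendix B shows that $Q>0$ and gives the stated bounds on $G_c$.

\subsection{The effect of the wall}

The Airy scaling of $\psi$ is well known~\cite{hlmp03,isv}. We derive the form of it that we need. By (\ref{eig}), $\mathcal E=1-\Lambda$ is the minimum of
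\[
\frac13\sum_h\big(\psi(h+1)-\psi(h)\big)^2+\sum_h(e^{\kappa h}-1)\psi(h)^2
\]
over normalized $\psi$. Rescale $h$ by $\kappa^{1/3}$ and interpolate linearly. A smooth trial function bounds the rescaled energy, so the minimizers are precompact in $L^2$. By lower semicontinuity they converge to the Dirichlet ground state of $-\frac13\partial_x^2+x$ on the half-line, and each of the two terms converges separately. The virial theorem then gives
\begin{equation}
\fl\mathcal E\simeq3^{-1/3}|a_1|\kappa^{2/3},\qquad\sum_h\big(\psi(h+1)-\psi(h)\big)^2\simeq\mathcal E,\qquad\kappa\sum_hh\psi(h)^2\simeq\frac23\mathcal E .
\label{airy}
\end{equation}

Equation (\ref{eig}) also gives $\psi(h+1)-\psi(h)=3\sum_{j>h}(1-\Lambda e^{\kappa j})\psi(j)$. Only $O(\kappa^{-1/3})$ terms are positive, so the Cauchy--Schwarz inequality yields
\begin{equation}
\psi(h)\le C\kappa^{1/2}(h+1).
\label{psib}
\end{equation}

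The density of $n$ slopes under $\mu$ is
\[
\rho_n=\Lambda^{-n}\sum_{h_0}\psi(h_0)\psi(h_0+S)\,q^{h_1+\dots+h_{n-1}},
\]
where the sum is restricted to paths that stay nonnegative. In particular $\rho_n\le\Lambda^{-n}$, which is bounded for $n=O(\kappa^{-2/3})$.

The restriction costs $O(\kappa M^3)$ by (\ref{psib}), and the factor involving $q$ costs $O(\kappa n(\kappa^{-1/3}+M))$. Moreover,
\[
\sum_h\psi(h)\psi(h+S)=\sum_h\psi(h)^2-\frac12\sum_h\big(\psi(h+S)-\psi(h)\big)^2 .
\]
This proves the bound in (\ref{dens}) for $M\le\kappa^{-1/3}$, and for larger $M$ the bound is trivial. For fixed $n$, the same formulas and the strong convergence behind (\ref{airy}) give
\[
\rho_n=1+n\mathcal E-\frac23n\mathcal E-\frac12S^2\mathcal E+o(\mathcal E).
\]
Hence (\ref{dens}) holds with $\delta=-\mathcal E$. Choosing $R\asymp\kappa^{-3/8}$, we find
\begin{equation}
\|\omega_R\|_\mu^2=4G_c-\frac12Q\,\mathcal E+o(\kappa^{2/3}).
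\label{upper}
\end{equation}

\subsection{Matching lower bound}

It remains to approximate $\omega_R$ by $\mu$-circulations. For a form confined to a window, the squared norm will mean the sum over its bonds. Passing to the sum of all translates multiplies the squared norm by at most the length of the window.

Let $g_r(i)=r^{-2}\max(0,r-|i-r|)$, so that $\sum_ig_r(i)=1$. Appendix A constructs $\nu$-circulations $J_r$ in the windows $[-r,3r]$ with
\begin{equation}
\|J_r-g_r\omega\|\le Cr^{-3/2}\ln^2(2r),\qquad\sup|J_r|\le e^{Cr^{3/4}}.
\label{circ}
\end{equation}

The function $g_{2r}$ is the average of the translates of $g_r$ by $0,r,2r$, with weights $\frac14,\frac12,\frac14$. Let $D_{2r}$ be $J_{2r}$ minus the same average of $J_r$, and let $D_1=J_1$. Both $\|D_r\|$ and $\sup|D_r|$ then obey the bounds in (\ref{circ}). The translates of $D_1+D_2+D_4+\dots+D_R$ have the same sum $\bar J_R$ as those of $J_R$. Since $\rho_n$ is bounded,
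\begin{equation}
\|\bar J_R-\omega_R\|_\mu^2\le CR^{-2}\ln^4R .
\label{rem}
\end{equation}

We turn $D_r$ into a $\mu$-circulation $\tilde D_r$ separately for each pair of boundary heights $h_0,h_n$ of its window.

\begin{enumerate}
\item If $h_0\le r^{0.9}$, set $\tilde D_r=0$. By (\ref{mu}) and (\ref{psib}), the squared error is at most $C\kappa r^{2.8}\|D_r\|^2$.

\item Otherwise, restrict $D_r$ to nonnegative paths and project it onto the flows that are divergence-free for the counting measure. The restriction has a divergence only at paths that touch the wall. This requires $h_0=O(r)$ and has $\nu$-probability at most $2e^{-cr^{0.8}}$. By the Poincar\'e inequality (\ref{poinc}) below and by (\ref{psib}), the squared error is at most $C\kappa r^Ce^{Cr^{3/4}-cr^{0.8}}$.

\item Multiply the result by $\mu_{\min}/\mu$, where $\mu_{\min}$ is the smallest weight of a path with these boundary heights. This gives a $\mu$-circulation. The factor is $1+O(\kappa r^2)$ and $\kappa R^2\to0$, so this step changes the form by a relative amount $O(\kappa r^2)$.
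\end{enumerate}

Altogether, $\|\tilde D_r-D_r\|_\mu^2\le C\kappa r^{-0.2}\ln^4(2r)$. Let $J$ be the sum of all translates of the $\tilde D_r$ with $r\le R$. The triangle inequality and (\ref{rem}) give
\[
\|J-\omega_R\|_\mu^2\le C\big(\kappa R^{0.8}+R^{-2}\big)\ln^4R=O\big(\kappa^{0.7}\ln^4\kappa^{-1}\big)=o(\kappa^{2/3}).
\]
Lemma~\ref{lvar}, together with (\ref{airy}) and (\ref{upper}), now proves Theorem~\ref{tmain}. \hfill$\Box$

%==========================================================================
\section{Conclusion}
%==========================================================================

We have shown that the entropy production of the RSOS model is singular at all but finitely many critical points of every ring with $L\ge4$. At a simple zero of the velocity the singularity is a jump of the derivative. For $L=4$ this jump changes sign along the critical line.

The infinite system is qualitatively different near equilibrium. The wall perturbs the local slope distribution by an amount of order $(1-q)^{2/3}$, and the dissipation inherits this power. An unbounded slope, reported earlier for other transitions~\cite{crochik,tome}, therefore occurs in wetting as well.

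Theorem~\ref{tmain} describes the coefficient of $(\ln p)^2$. At fixed $p\ne1$, we expect Kardar--Parisi--Zhang fluctuations to modify the exponent very close to the transition. This crossover remains open.

%==========================================================================
\appendix
\section{Locality of the optimal form}
%==========================================================================

\subsection*{Expansion in words}

Let $z=1/(1+2\cosh t)$ be the probability of $\sigma=0$ under $\nu_t$. Let $1,\xi,\tau$ be an orthonormal basis of functions of one slope, with $\xi=\sqrt{3/2}\,\sigma$ and $\tau=(3\sigma^2-2)/\sqrt2$ at $t=0$. Products of these letters on consecutive sites are called words. We write $[w]=(w-w^{\rm rev})/\sqrt2$, where $w^{\rm rev}$ is the reversed word.

Define the operator $H$ on two slopes by $\ip{v,Hv}=\E_{\nu_t}(\nabla v)^2$. Then
\begin{equation}
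H=2\Pi-\Pi_-+3\Pi_+ ,
\label{H}
\end{equation}
where $\Pi$ projects onto antisymmetric functions. The operators $\Pi_-$ and $\Pi_+$ project onto
\[
w_-=1_{-+}-1_{+-},\qquad w_+=2\cdot1_{00}-1_{-+}-1_{+-}.
\]
At $t=0$, in terms of the word coefficients of $v$,
\begin{equation}
\fl\ip{v,Hv}=\frac23v_1^2-\frac{\sqrt2}3v_1v_2+\frac56v_2^2+2(v_{\tau1}-v_3)^2+2(v_{1\tau}-v_3)^2,
\label{H0}
\end{equation}
where $v_1=v_{\xi1}-v_{1\xi}$, $v_2=v_{\xi\tau}-v_{\tau\xi}$ and $v_3=(v_{\xi\xi}+v_{\tau\tau})/\sqrt8$. The first three terms are at least $\frac35v_1^2$.

The sum of $\one$ over the moves available at a bond is $\sigma_{i+1}-\sigma_i-w_-$. After summing over translates, this becomes $\pm\sqrt{2z^3}\,[\xi\tau]$. In the minimization defining $\eta_r$ we may therefore take $F$ odd under reversal and under the flip $\sigma\to-\sigma$.

Write a reversal-odd $F$ as the sum of the translates of $F_0+F_1+\dots$. Here $F_N$ consists of words of length $N+2$ whose end letters differ from $1$. Sorting the components of $\nabla F$ at one bond by their outermost nonconstant letters gives
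\[
\|\nabla F\|_{\nu_t}^2=\ip{F_0,HF_0}+\sum_{N\ge1}e_N,\qquad e_N=I_N+B_N .
\]
The term $I_N$ is the energy of $F_N$ on the $N-1$ bonds joining interior letters. The term $B_N$ is twice the energy of $F_{N-1}1+F_N$ on its last bond. We call these components class $N$, and we put $\Theta_N=\sum_{j>N}e_j$.

Let $K_r(t)$ be the least energy with $F_0=[\xi\tau]$ and $F_N=0$ for $N>r$, and let $K=\lim_rK_r(0)$. The choice $F=F_0$ gives $K_r(0)\le\frac{13}3$. Since $\|\one\|^2=\frac49$, $\ip{\theta,\one}=\frac23$ and $\|\theta\|^2=\frac{10}9$, we have
\begin{equation}
\fl\|\eta_r\|^2=\frac49-\frac2{27K_r(0)},\qquad\beta=\frac{9K}{6K-1},\qquad4G_c=\frac19-\frac1{6K-1}.
\label{K}
\end{equation}

\subsection*{A weighted energy inequality}

Let $t=0$ and let $F$ be the minimizer for $K_r(0)$. Denote by $S_N$ and $T_N$ the norms of the parts of $F_N$ that end in $\xi$ and $\tau$. Varying $F$ in the direction $\sum_{j>N}F_j$ gives
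\[
\Theta_N=2\ip{F_N1+F_{N+1},H(F_N1)},
\]
with $H$ acting on the last bond.

Write $x\pl y=xy/(x+y)$. Let $P,x,y>0$ and $k=2P\delta$. Completing the square in $PB_{N+1}-k\Theta_N$ and minimizing (\ref{H0}) over the coefficients of $F_{N+1}$, we obtain
\begin{equation}
PB_{N+1}-k\Theta_N+2(xS_{N+1}^2+yT_{N+1}^2)\ge2(x'S_N^2+y'T_N^2),
\label{step}
\end{equation}
where
\begin{eqnarray}
x'&=&(1-\delta)^2\Big(\frac{3P}5\pl x\Big)-\frac23P\delta^2,\nonumber\\
y'&=&(1-\delta)^2\Big(2P\pl\big[8(x\pl y)+(2P\pl y)\big]\Big)-2P\delta^2 .
\label{xy}
\end{eqnarray}

Next, (\ref{H}) gives $H\ge\Pi$. The interchange process with rate $\frac12$ on a path of $N$ sites has the same gap as a single particle, namely $\gamma_N=1-\cos(\pi/N)$~\cite{wilson,clr}. The part of $F_N$ with equal end letters is reversal-odd in its interior, and hence orthogonal to symmetric functions. The two mixed parts have equal norms. Therefore
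\begin{equation}
I_N\ge\gamma_N|S_N^2-T_N^2| .
\label{gap}
\end{equation}

Choose sequences $P_N,k_N,x_N,y_N$ and $c_N\ge0$. Compute $x_N',y_N'$ from $P_{N+1},k_N,x_{N+1},y_{N+1}$ by (\ref{xy}). Suppose that for $N>N_0$
\begin{equation}
x_N+y_N+2c_N\le x_N'+y_N',\qquad|x_N+c_N-x_N'|\le\gamma_NP_N/2 .
\label{cond}
\end{equation}
Summing (\ref{step}) and using (\ref{gap}) then gives
\begin{equation}
\fl\sum_{N>N_0}P_Ne_N-\sum_{N\ge N_0}k_N\Theta_N\ge2\big(x'_{N_0}S_{N_0}^2+y'_{N_0}T_{N_0}^2\big)+2\sum_{N>N_0}c_N\|F_N\|^2 .
\label{sum}
\end{equation}

Take $P_N=N^3$, $k_N=\frac72N^2$, $x_N=y_N=3N$ and $c_N=N/5$. Then
\[
x_N'=\frac{23}{24}N+O(1),\qquad y_N'=\frac{71}8N+O(1),\qquad\frac{\gamma_NP_N}2\simeq\frac{\pi^2}4N,
\]
so (\ref{cond}) holds for large $N_0$. Summation by parts bounds the left-hand side of (\ref{sum}) by
\[
N_0^3\Theta_{N_0}-\sum_{N\ge N_0}\Big(\frac{N^2}2-3N-1\Big)\Theta_N .
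\]
The finitely many remaining $\|F_N\|$ are bounded by (\ref{step}) with $k=0$. Hence, uniformly in $r$,
\begin{equation}
\sum_N\big(N^2\Theta_N+N\|F_N\|^2\big)\le C .
\label{decay}
\end{equation}

The coefficients converge along a subsequence. From now on $F$ denotes the limit, which has energy $K$ and satisfies the same variational equations and (\ref{decay}). Multiply $F_N$ by a cutoff that decreases linearly from $1$ at $N=r/2$ to $0$ at $N=r$. By (\ref{decay}), the removed part has energy $O(r^{-3})$. Thus $K_r(0)-K=O(r^{-3})$, and (\ref{K}) yields (\ref{rate}).

\subsection*{Construction of the circulations}

For the uniform measure on paths of $n$ steps with fixed end heights, with or without the wall,
\begin{equation}
{\rm Var}\,f\le Cn^2\sum_i\E(\nabla_if)^2 .
\label{poinc}
\end{equation}
This follows by Wilson's argument~\cite{wilson}, which was applied to walls in Ref.~\cite{cmt}. Resample each height uniformly among its at most three allowed values. This dynamics preserves order, and raising one neighbor by one increases the new mean height by at most $\frac12$. The mean difference of two ordered paths, weighted by $\sin(\pi i/n)$, therefore decays at least at rate $\gamma_n$. So the gap is at least $\gamma_n$, and the Dirichlet form is at most $\sum_i\E(\nabla_if)^2$.

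We claim that every function $f$ of the slopes in $[-r,3r]$ satisfies
\begin{equation}
\Big|\sum_ig_r(i)\,\E[\omega_i\nabla_if]\Big|\le Cr^{-3/2}\ln^2(2r)\,\|\nabla f\|,
\label{claim}
\end{equation}
where the norm includes only bonds inside the window. We may subtract from $f$ its conditional mean given the total slope. Then $\|f\|\le Cr\|\nabla f\|$ by (\ref{poinc}).

Let $\E_y$ be the conditional expectation given $\sigma_y,\sigma_{y+1},\dots$, and put $\Psi_y=\E_y\nabla_{y-1}^*\omega_{y-1}$. Orthogonality of $\omega$ to $\nabla\E_yf$ means that
\begin{equation}
\sum_{i\ge y}\E[\omega_i\nabla_if]=\sum_{i\ge y}\E[(\omega_i-\E_y\omega_i)\nabla_if]-\E[\Psi_yf].
\label{half}
\end{equation}
Multiply by $g_r'(y)=g_r(y)-g_r(y-1)$ and sum over $y$. The left-hand side becomes the sum in (\ref{claim}). The sequence $g_r'$ has $\ell^1$ norm $O(r^{-1})$ and $\ell^2$ norm $O(r^{-3/2})$.

By (\ref{rate}), $\|\omega_i-\E_y\omega_i\|\le C(i-y+1)^{-3/2}$, which is summable. The bonds inside the window thus contribute $O(r^{-3/2}\|\nabla f\|)$. The bond crossing its right end contributes $O(r^{-5/2}\|f\|)$, which is no larger.

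Consider now $\Psi=\Psi_1$, which is odd under the flip. Inserting $f=\sigma_1+\dots+\sigma_n$ in (\ref{half}) and using $\ip{\omega,\one}=0$ gives $\E[\Psi\sigma_j]=0$ for all $j$. So $\Psi$ contains only words with at least three nonconstant letters, and words with exactly one $\xi$ and one $\tau$.

Let $\Sigma_k=\sigma_1+\dots+\sigma_k$. Consider a function of $\ell\le k$ sites that is made of words with $d$ nonconstant letters. Symmetrizing it over $k$ sites reduces its norm by at least a factor $(\ell/k)^{d/2}$. Moreover, $w_+$ has zero mean given the sum of its two slopes, and it is proportional to $\xi\xi+\tau\tau-\sqrt2(\tau1+1\tau)$. Inside $\E[\,\cdot\,|\Sigma_k]$, a letter $\tau$ can therefore be replaced by $(\xi\xi+\tau\tau)/\sqrt8$. This gives $\|\E[\xi\tau|\Sigma_k]\|\le Ck^{-3/2}$.

By (\ref{rate}), the part of $\Psi$ with range between $\ell$ and $2\ell$ has norm $O(\ell^{-3/2})$. Summing over dyadic $\ell$, we find
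\[
\|\E[\Psi|\Sigma_k]\|\le Ck^{-3/2}\ln(2k).
\]

We finish with a dyadic block argument, as in Ref.~\cite{gj}. Put $Z_k=\E[\Psi|\sigma_1,\dots,\sigma_k]-\E[\Psi|\Sigma_k]$, so that $Z_1=0$. The difference $Z_{2k}-Z_k$ has zero mean given $\Sigma_{2k}$ and norm $O(k^{-3/2}\ln2k)$. By (\ref{poinc}), its pairing with $f$ is at most $Ck^{-1/2}\ln(2k)$ times the norm of $\nabla f$ in its block. Each bond lies in at most $2k$ translated blocks. Each dyadic $k<r$ therefore contributes $O(r^{-3/2}\ln(2k)\|\nabla f\|)$. The remainder $\Psi-Z_r$ contributes $O(r^{-5/2}\ln(2r)\|f\|)$. This proves (\ref{claim}).

For large $r$, let $J_r$ be the projection of $g_r\omega_m$, with $m\asymp r^{3/4}$, onto the circulations of the window. For small $r$ take $J_r=0$. Since $\|g_r(\omega_m-\omega)\|=O(r^{-13/8})$, the first bound in (\ref{circ}) follows from (\ref{claim}).

For the second bound, note that $\sup|\omega_m|\le C3^m$, because $\omega_m$ has bounded norm and depends on $2m+4$ slopes. The projection requires solving a Poisson equation on $e^{O(r)}$ states with gap at least $cr^{-2}$. The semigroup is a contraction in the supremum norm and decays exponentially in that norm after a time $O(r^3)$. Hence the projection costs only a power of $r$.

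%==========================================================================
\section{Positivity of the amplitude}
%==========================================================================

\subsection*{Reduction to a bound on $K_r(t)$}

Let $t\to0$ with $r\asymp1/|t|$. We have $z=\frac13-\frac{t^2}9+O(t^4)$ and $u:=\E_{\nu_t}\sigma=\frac{2t}3+O(t^3)$. By the definition of $K_r(t)$,
\[
\|\omega_r\|_{\nu_t}^2\ge z+7z^2-2\beta(z+3z^2)+\beta^2\Big(z+z^2-\frac{2z^3}{K_r(t)}\Big).
\]
The left-hand side is even in $t$, and the average of $\nu_t$ and $\nu_{-t}$ satisfies (\ref{dens}) with $\delta=t^2$. So (\ref{shift}) applies. If we can show that
\begin{equation}
K_r(t)\ge K-\Delta t^2/2+o(t^2),
\label{Kt}
\end{equation}
then comparing coefficients of $t^2$ and using (\ref{K}) gives
\begin{equation}
Q\ge\frac6{(6K-1)^2}\left[\frac{68K-15K^2-17/3}{27}-\Delta\right].
\label{Qb}
\end{equation}
To obtain (\ref{Kt}), we treat the words of length at most three exactly and bound the remaining energy with a trial flow.

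\subsection*{The short words}

Every reversal-odd $F_1$ has the form $[\xi f\tau]$. Write $f=c+o\,\sigma-d\,1_{\sigma=0}$. By (\ref{H}), the partial trace of $H$ over one site is multiplication by $2+2\cdot1_{\sigma=0}$. The partial trace of $H$ times the exchange of the two sites is multiplication by $-\sigma^2$. These two facts give, for $h_t(f)=\ip{F_0,HF_0}+B_1$,
\begin{eqnarray*}
h_t(f)&=&4+z+2(1-z)(c^2+o^2-c)+2uo(2c-1)\\
&&+\,4z(c-d)^2-z(1+z)(d^2+o^2)-2zudo .
\end{eqnarray*}

For the minimizer $F$ at $t=0$, flip symmetry gives $f=a+\sqrt2\,b\,\tau$, that is, $c=a+b$, $d=3b$ and $o=0$. Then
\[
h_0=\frac{13}3-\frac43(a+b)+\frac83(a^2-ab+b^2)\ge\frac{11}3 .
\]
Hence $\frac{11}3\le K\le\frac{13}3$, and (\ref{K}) gives the bounds on $G_c$.

Let $\Phi$ be the part of $\nabla F$ in the classes $N\ge2$. By the variational equations, its pairing with the gradient of a reversal-odd trial function depends only on the middle factor $\tilde f$ of that function. The pairing equals $\varphi_1\ip{\tilde f,1}+\varphi_\tau\ip{\tilde f,\tau}$, where
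\[
\varphi_1=\frac23(1-4a+2b),\qquad\varphi_\tau=\frac{\sqrt2}3(1+2a-4b).
\]
In particular,
\[
\Theta_1=\frac23(a+b)-\frac83(a^2-ab+b^2),\qquad K=\frac{13}3-\frac23(a+b).
\]

\subsection*{Transport of the flow}

We move $\Phi$ from $\nu_0$ to $\nu_t$ by a linear map acting on single sites. Single-site maps were also used to vary the density in Ref.~\cite{lov}.

Identify the point masses at $+,0,-$ with the polynomials $\zeta_+^2,\zeta_+\zeta_-,\zeta_-^2$, where $\zeta_\pm=\zeta\pm1$. Then $\nu_t$ corresponds to $(\zeta+u)^2+3z^2$. With $\lambda=3z$, the map
\[
\mathsf T:\ P(\zeta)\mapsto\lambda^2P\big((\zeta+u)/\lambda\big)
\]
preserves mass and sends $\nu_0$ to $\nu_t$. It acts on the first two moments of a measure of zero mass by $(m_1,m_2)\mapsto(\lambda m_1,\lambda um_1+\lambda^2m_2)$. The squared norm of such a measure relative to $\nu_t$ is
\begin{equation}
\big[(1-z)m_1^2-2um_1m_2+(1+3z)m_2^2\big]/(4z^2).
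\label{metric}
\end{equation}
Between orthonormal bases of these measures, $\mathsf T$ thus has determinant $\lambda^{3/2}$.

The divergences of the four unit flows (\ref{moves}) are $\zeta_+\otimes\zeta_--\zeta_-\otimes\zeta_+$ multiplied by the four products $\zeta_\pm\otimes\zeta_\pm$. The first factor is multiplied by $\lambda$ under the substitution, so $\mathsf T$ also acts on flows and commutes with the divergence. In this basis the energy of a flow on one bond is given by
\begin{equation}
z^{-2}\,{\rm diag}(e^{-t/2},e^{t/2})^{\otimes2}.
\label{bond}
\end{equation}

The adjoint of $\mathsf T$ preserves word lengths and commutes with reversal. The flow $\lambda^{-3/2}\mathsf T\Phi$ therefore pairs with the gradient of a trial function at tilt $t$ to give
\[
\varphi_t(f)=\varphi_1(c-zd+uo)+\frac{\sqrt2}3\lambda^2\varphi_\tau d .
\]
Only classes $N\le r+1$ enter this pairing, so we discard the others. Completing the square gives
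\begin{equation}
K_r(t)\ge\min_f\big[h_t(f)+2\varphi_t(f)\big]-\lambda^{-3}\|\mathsf T\Phi\|_{\nu_t}^2 .
\label{dual}
\end{equation}

At the minimizer for $t=0$, the $z$-derivative of the bracket is $1+2a+6b+2a^2+12ab-41b^2$. The terms containing $o$ are $\frac89o^2-\frac23(1+2a-7b)uo$ to the required order. The minimum thus equals $K+\Theta_1-\Delta_0t^2/2+o(t^2)$, with
\[
\Delta_0=\frac19\big(3+8a-2b+8a^2-4ab-33b^2\big).
\]

By (\ref{metric}) and (\ref{bond}), the transported energy is a tensor product of $2\times2$ matrices. Each nonconstant letter outside the bond contributes the first matrix below, and the bond contributes two copies of the second:
\[
\fl\exp\Big[\frac t{\sqrt3}\mathsf X-\frac{t^2}2(1-\mathsf Z)+O(t^3)\Big],\qquad
\exp\Big[\frac t6\mathsf X+t^2\Big(\frac29\mathsf Z-\frac13\Big)+O(t^3)\Big].
\]
Here $\mathsf X,\mathsf Z$ are Pauli matrices in the bases $(\xi,\tau)$ and $(\zeta_+\pm\zeta_-)/\sqrt2$, respectively.

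Let $X$ be the sum of the matrices $\mathsf X$ over the outside letters, and let $N_\tau$ count the letters $\tau$ among them. Let $X_b,Z_b$ be the sums over the two bond factors. The term of first order in $t$ vanishes by flip symmetry. The second derivative in class $N$ is $O(N^2)e_N$ for $N=O(1/|t|)$, and this is summable by (\ref{decay}). Since $\lambda^{-3}=1+t^2+O(t^4)$, we obtain (\ref{Kt}) with
\begin{equation}
\fl\Delta=\Delta_0+\ip{\Phi,\mathcal M\Phi},\qquad
\mathcal M=\frac23+\Big(\frac{X_b}6+\frac X{\sqrt3}\Big)^2+\frac49Z_b-2N_\tau .
\label{Mop}
\end{equation}

\subsection*{The long words}

Using $X_b^2\le4$ and diagonalizing the bond factors, we find
\[
\mathcal M\le\frac79+\sqrt{\frac{64}{81}+\frac{4X^2}{27}}+\frac{X^2}3-2N_\tau\le\frac{17}9+\frac38X^2-2N_\tau .
\]

Suppose there are $n\ge2$ nonconstant outside letters. Then $\frac38X^2-2N_\tau$ equals $-\frac58n$ plus the sum over pairs of $\frac34\mathsf X_i\mathsf X_j+(\mathsf Z_i+\mathsf Z_j)/(n-1)$. It is therefore at most $-\frac58n+n\sqrt{1+y^2}$, where $y=\frac38(n-1)$. The inequality $\sqrt{1+y^2}\ge(3+4y)/5$ gives $n(\sqrt{1+y^2}-y)<1.57$.

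Class $N$ has at most $N$ such letters. The case $n=1$ is immediate, and so
\[
\mathcal M\le W_N:=\frac38N^2-N+\frac72\qquad\mbox{on class }N\ge2 .
\]

We now apply (\ref{sum}) to $F$, which is permitted by (\ref{decay}). Take $N_0=2$, $c_N=0$, $P_N=\frac34N^2+2$ and $k_N=(18N+1)/8$. The following table lists our choice of $x_N,y_N$ and the lower bounds on $x_N',y_N'$ that result from (\ref{xy}).

\begin{center}
\begin{tabular}{c|ccccccc}
$N$&2&3&4&5&6&7&$\ge8$\\\hline
$x_N$&--&1.6&2&2&2&2&2\\
$y_N$&--&1.6&2.5&3.5&4&4&4\\
$x_N'$&0.25&0.35&0.37&0.41&0.45&0.48&0.26\\
$y_N'$&1.70&2.86&4.16&5.22&5.88&6.44&6.1
\end{tabular}
\end{center}

For the last column, the positive terms in (\ref{xy}) increase with $N$ and are evaluated at $N=8$, while $P\delta^2<27/16$. Also $0\le x_N-x_N'\le1.8\le\gamma_NP_N/2$ for $N\ge3$. Hence (\ref{cond}) holds.

The numbers $k_N$ are the increments of $P_N+W_N$. Moreover, $P_2+W_2=8$ and $W_2=3$. Summation by parts in (\ref{sum}) therefore gives
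\begin{equation}
\fl W_2I_2+\sum_{N\ge3}W_Ne_N\le8(I_2+\Theta_2)-\mathcal B,\qquad\mathcal B=5I_2+0.5\,S_2^2+3.4\,T_2^2 .
\label{tail}
\end{equation}

We next bound $\mathcal B$ from below. Let $c_w$ be the coefficient of $[w]$ in $F_2$. For $e\in\{1,\tau\}$ put $\chi_e=\frac83\ip{f,e}-\varphi_e$. Formula (\ref{H0}) gives
\[
\chi_e=\frac{c_{\xi e\tau\tau}+c_{\xi e\xi\xi}}{\sqrt2}+\frac23c_{\xi1e\tau}-\frac{\sqrt2}6\big(c_{\xi\tau e\tau}+c_{\tau e\xi\tau}\big).
\]
Split $F_2$ into four orthogonal parts:
\begin{itemize}
\item the words with end letters $\xi,\xi$;
\item the words with end letters $\tau,\tau$;
\item the direction $([\xi1\tau\tau]-[\xi\tau1\tau])/\sqrt2$;
\item the rest of the words with mixed end letters.
\end{itemize}
By $H\ge\Pi$, the quantity $\mathcal B$ is at least the sum of their squared norms with weights $5.5$, $8.4$, $11.95$ and $1.95$. On these parts, the map $F_2\mapsto(\chi_1,\chi_\tau)$ has squared operator norms $\frac12$, $\frac1{18}$, $\frac23$ and $\frac23$. The Cauchy--Schwarz inequality gives
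\begin{equation}
\fl\chi_1^2+\chi_\tau^2\le\Big(\frac{1/2}{5.5}+\frac{1/18}{8.4}+\frac{2/3}{11.95}+\frac{2/3}{1.95}\Big)\mathcal B\le\frac{\mathcal B}2 .
\label{chi}
\end{equation}

It remains to treat the components in $B_2$. The bond part of a flow is flip-even if $Z_b=0$ and flip-odd if $Z_b=\pm2$, and $X_b$ exchanges these two sectors. Applying Young's inequality to the cross term in (\ref{Mop}), we bound $\mathcal M$ by
\[
\frac{10}9+\frac{X^2}3-2N_\tau\quad\mbox{(even sector)},\qquad\frac53+\frac{7X^2}9-2N_\tau\quad\mbox{(odd sector)}.
\]
The whole flow is flip-odd. If the outside letter next to the bond is $1$, these bounds are therefore at most $\frac{13}9$. Otherwise they act on the outside words $(\xi\tau,\tau\xi)$ and $(\tau\tau,\xi\xi)$ as
\[
\frac19\left(\begin{array}{rr}-2&6\\6&-2\end{array}\right),\qquad
\frac19\left(\begin{array}{rr}-7&14\\14&29\end{array}\right),
\]
and both matrices are at most ${\rm diag}(0,8)$.

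The gradient of $[\xi e\tau]$ has energy $\frac83$ in $B_2$. It lies in the components whose letter next to the bond is $e$, and its pairing with $\Phi$ is $\varphi_e$. So these components of $\Phi$ have energy at least $\frac38\varphi_e^2$. The contribution of $B_2$ to $\ip{\Phi,\mathcal M\Phi}$ is thus at most $8B_2-\frac{59}{24}\varphi_1^2-3\varphi_\tau^2$.

Combining this with (\ref{tail}) and (\ref{chi}), we arrive at
\[
\Delta\le\Delta_0+8\Theta_1-\frac{59}{24}\varphi_1^2-3\varphi_\tau^2-2(\chi_1^2+\chi_\tau^2),
\]
where $\chi_1=\frac23(8a-2b-1)$ and $\chi_\tau=\frac{\sqrt2}3(12b-2a-1)$. Every term is now a polynomial in $a$ and $b$. Substituting, we find that $81$ times the bracket in (\ref{Qb}) is at least
\[
\frac{491}2-1880a-944b+8020a^2-8044ab+8695b^2 .
\]
The quadratic part is positive definite, and the minimum over all real $a,b$ is
\[
\frac{491}2-\frac{52\,154\,366\,400}{214\,229\,664}>2 .
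\]
Since $6K-1\le25$, we conclude that $Q>12/(81\cdot625)>0$. \hfill$\Box$

%==========================================================================
\section*{References}
%==========================================================================
\end{document}
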